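\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\setminus}

\title{Triangle-free graphs with no $K_6$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl proved that minimum degree six forces a $K_6$ minor in a bipartite graph, and left open whether five is enough. We show that it is, and that the graph need not be bipartite: every triangle-free graph with minimum degree at least five has a $K_6$ minor. This is best possible. In particular, J{\o}rgensen's conjecture holds for triangle-free graphs.
\end{abstract}

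\section{Introduction}

How large can the minimum degree of a graph with no $K_6$ minor be? (Graphs here are finite and simple.) Mader~\cite{mader} proved that such a graph with $n\ge 4$ vertices has at most $4n-10$ edges, so the answer is at most seven. It is at least six, since we can join a new vertex to every vertex of the icosahedron.

Forbidding triangles hardly changes the number of edges. Thomas and Yoo~\cite{TY} showed that for $n\ge 7$ the maximum becomes $4n-16$, attained by $K_{4,n-4}$. It does change the minimum degree, at least if we forbid all odd cycles, as Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} discovered:

\begin{thm}\label{old}
Every non-null bipartite graph with no $K_6$ minor has a vertex of degree at most five.
\end{thm}

They left open whether there must be a vertex of degree at most four. We will prove that there must, even if we forbid only triangles:

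\begin{thm}\label{main}
Every non-null triangle-free graph with minimum degree at least five has a $K_6$ minor.
\end{thm}

The graphs $K_{4,n}$ show that five cannot be reduced to four, and the icosahedron shows that we cannot drop ``triangle-free''.

The corresponding statement for $K_5$, that minimum degree four suffices in a triangle-free graph, was announced by Bar\'at and Wood (see~\cite{CSSS}). In that case Wagner's description of the graphs with no $K_5$ minor is available, and nothing similar is known for $K_6$. There is a conjecture of J{\o}rgensen~\cite{jorgensen} about the highly connected case:

\begin{thm}\label{jorg}
{\bf Conjecture:} If $G$ is 6-connected and has no $K_6$ minor, then $G\sm v$ is planar for some vertex $v$.
\end{thm}

Kawarabayashi, Norine, Thomas and Wollan~\cite{KNTW} proved this for all sufficiently large graphs. Aigner-Horev and Krakovski~\cite{AK} observed that it would give a $K_6$ minor in every 6-connected graph of girth at least four, and they proved that there is one when the girth is at least six. By \ref{main}, the conjecture holds for all triangle-free graphs. So do two conjectures stated in~\cite{CSSS}, that 6-regular graphs and graphs of minimum degree at least seven have $K_6$ minors.

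In~\cite{CSSS}, \ref{old} is deduced from a stronger theorem, in which degree at least six is required only on the larger side of the bipartition. It is shown there that this one-sided statement fails for degree five, so we need a different induction. Our argument does not use the one-sided theorem, and does not imply it.

Here is an outline. We work with graphs that consist of a four-vertex clique $R$ and a triangle-free part whose vertices have degree at least five. In sections 3 and 4 we show how to obtain such a graph by contraction, without losing 4-connectivity. Then we look for two disjoint connected sets, both adjacent to every vertex of $R$. Section 5 shows that, given enough connectivity, they exist if two vertices of $R$ have a common neighbour outside $R$ and the neighbourhoods of the other two each include a cycle outside $R$. Section 6 shows that in a minimal counterexample this can be arranged by contracting at most two edges.

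Several of the methods are old. Contracting a maximal connected set is an idea of Mader, used for graphs of large girth in~\cite{AK}; and enlarging a component of the complement of a subgraph goes back to Tutte~\cite{tutte}. Two connected sets attached to four given vertices were studied, under a hypothesis on the number of edges, by J{\o}rgensen~\cite{jorgensen} and by Norin and Totschnig~\cite{NT}. Apart from textbook results, the only theorem we assume is \ref{rst} below.

\section{Some definitions and lemmas}

For $X\subseteq V(G)$, the {\em neighbours} of $X$ are the vertices outside $X$ with a neighbour in $X$, and $N(X)$ is the set of them. We call $X$ {\em connected} if $G[X]$ is non-null and connected. Two disjoint sets are {\em adjacent} if some edge joins them. As in~\cite{CSSS}, a {\em $t$-cluster} is a set of $t$ disjoint, pairwise adjacent, connected sets. We often identify a path, cycle or component with its vertex set. A {\em $k$-fan} from a vertex $v$ to a set $S$ consists of $k$ paths from $v$ to $S$, disjoint except for $v$, with no internal vertex in $S$.

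A {\em candidate} is a pair $(G,R)$, where $G$ is a graph with no $K_6$ minor and $R$ is a clique of four vertices, such that
\begin{itemize}
\item $G\sm R$ is non-null and triangle-free, and all its vertices have degree at least five in $G$; and
\item every nonempty subset of $V(G)\sm R$ has at least four neighbours.
\end{itemize}
Thus $G$ is 4-connected. The {\em size} of the candidate is $|V(G)\sm R|$. Most of our work goes into proving that no candidate exists.

Contraction may create small cutsets, and we deal with this by contracting one edge at a time. Let $\cL$ be a set of disjoint connected subsets of $V(G)$, called {\em classes}. A vertex in no class is {\em ordinary}. A {\em partial contraction} is a graph obtained from $G$ by contracting some edges, each with both ends in one class; the images of the classes are still called classes. If every class is contracted to a vertex we obtain $G/\cL$. The degree of an ordinary vertex in a partial contraction is at least its degree in $G/\cL$.

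A {\em pocket} is a set $C$ of vertices of a partial contraction $G'$, such that $|N(C)|=4$, $C$ contains an ordinary vertex, and every subset of $C$ containing an ordinary vertex has at least four neighbours. Its {\em torso} is obtained from $G'[C\cup N(C)]$ by making $N(C)$ a clique. It is {\em rich} if $G'[C\cup N(C)]$ has a 4-cluster, each member of which contains a vertex of $N(C)$. A pocket $C'$ {\em follows} $C$ if either
\begin{itemize}
\item $C'$ is a proper subset of $C$, in the same graph; or
\item $C'=C\sm\{x\}$, in the graph obtained by contracting an edge $xy$ of a class, where $x\in C$ and the new vertex is called $y$. (Then $N(C')=N(C)$.)
\end{itemize}

\begin{thm}\label{follow}
Let $C$ be a pocket.
\begin{itemize}
\item If $C'$ follows $C$, then the torso of $C'$ is a minor of the torso of $C$; and if $C'$ is rich then so is $C$.
\item If $xy$ is an edge with both ends in one class, and $x\in C$, then some pocket $C'$ follows $C$, with either $N(C')=N(C)$ or $x,y\in N(C')$.
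\end{itemize}
\end{thm}
\Proof
The first statement is clear if $C'$ arises by contraction. Otherwise, by Menger's theorem there is a 4-fan from an ordinary vertex of $C'$ to $N(C)$. Each of its paths contains exactly one vertex of $N(C')$. So there are four disjoint paths between $N(C')$ and $N(C)$ within $(C\cup N(C))\sm C'$, and the first statement follows.

For the second, suppose that some $X\subseteq C$ contains an ordinary vertex and has exactly four neighbours, including $x$ and $y$. Then we take $C'=X$. If there is no such $X$, then $C\sm \{x\}$ is a pocket after $xy$ is contracted. This proves \ref{follow}.~\bbox

\begin{thm}\label{shrink}
Let $C$ be a pocket that includes no class, and whose torso has no $K_6$ minor. Let $X$ be the set of ordinary vertices in $C$. If $G[X]$ is triangle-free, and every vertex of $X$ has degree at least five in $G/\cL$, then there is a candidate of size at most $|X|$.
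\end{thm}
\Proof
Every pocket that follows $C$ satisfies the same hypotheses, so by induction we may assume that there is none. If some $x\in C$ belongs to a class, then that class is not $\{x\}$, and so contains a neighbour of $x$, contrary to \ref{follow}. Hence $C=X$, and its torso, with the clique $N(C)$, is a candidate. This proves \ref{shrink}.~\bbox

We need the following theorem of Robertson, Seymour and Thomas~\cite[(2.6)]{RST}. (Their version of the third outcome is slightly stronger.)

\begin{thm}\label{rst}
Let $H$ be a graph and let $Z\subseteq V(H)$ with $|Z|=4$. Then one of the following holds:
\begin{itemize}
\item $H$ has a 4-cluster, each member of which contains a vertex of $Z$;
\item $H=H[A_1]\cup H[A_2]\cup H[B]$, where $A_1\cap A_2=A_1\cap B=A_2\cap B$ is a set of two vertices, and $|Z\cap (A_i\sm B)|=1$ for $i=1,2$;
\item some nonempty subset of $V(H)\sm Z$ has at most three neighbours;
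\item $H$ has a planar drawing with every vertex of $Z$ incident with the infinite region.
\end{itemize}
\end{thm}

The planar outcome will be handled by the next observation.

\begin{thm}\label{euler}
Let $H$ be planar, and let $X$ be a nonempty set of vertices, each of degree at least five, such that $H[X]$ is triangle-free. Then $N(X)$ is not a clique.
\end{thm}
\Proof
Suppose it is. We may assume that $X$ is connected, and so $k=|N(X)|\le 3$, since $H$ has no $K_5$ minor. Let $e$ edges have both ends in $X$, and let $f$ have just one. Euler's formula gives $e<2|X|$, and $e+f+\binom{k}{2}\le 3(|X|+k)-6$, whence $e+f\le 3|X|$. So $2e+f<5|X|$, a contradiction. This proves \ref{euler}.~\bbox

\section{Contracting a 4-cluster}

Let $\cL$ be a 4-cluster in $G$, and regard its members as classes. We say $\cL$ is {\em useful} if
\begin{itemize}
\item the ordinary vertices induce a triangle-free graph, and each has degree at least five in $G/\cL$; and
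\item we can choose an ordinary neighbour of each class, so that the four chosen vertices are distinct.
\end{itemize}
The goal of this section is to turn a useful cluster into a candidate.

\begin{thm}\label{rich}
Let $\cL$ be a useful cluster, and let $C$ be a pocket such that $N(C)$ contains two adjacent vertices $a,b$ of the same class. Then $C$ is rich.
\end{thm}
\Proof
We use induction on $|C|$. By \ref{follow}, we may assume that every class meeting $C$ has only one vertex. Let $Z=N(C)$, and let $H$ be the subgraph induced on $C\cup Z$.
\step{1}{Every nonempty $X\subseteq C$ has at least four neighbours; and if $X$ contains no ordinary vertex, it has four neighbours no two of which are in the same class.}
If $X$ contains an ordinary vertex, this holds since $C$ is a pocket. Otherwise $X$ consists of $|X|$ classes. It therefore has at least $|X|$ ordinary neighbours, and a neighbour in each of the other $4-|X|$ classes. This proves (1).

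\medskip
We apply \ref{rst} to $H,Z$. The first outcome is what we want, and (1) excludes the third.

Suppose the second holds. Let $A_1\cap A_2=\{p,q\}$ and $Z=\{z_1,\ldots,z_4\}$, with $z_i\in A_i\sm B$ for $i=1,2$. By (1), $A_i=\{p,q,z_i\}$ for $i=1,2$. Let $X=C\sm\{p,q\}$; then $N(X)\subseteq \{p,q,z_3,z_4\}$. These four vertices are distinct, for otherwise $X=\emptyset$ and $H$ has at most five vertices, although it has a vertex of degree at least five. Thus $z_1,z_2$ have no neighbours in $Z$, and so $\{a,b\}=\{z_3,z_4\}$. If $X=\emptyset$, then one of $p,q$ is ordinary and has degree at most four in $G/\cL$, which is impossible. So by (1), $X$ contains an ordinary vertex. Hence $X$ is a pocket that follows $C$, with $a,b\in N(X)$, and we are done by induction and \ref{follow}.

Suppose the fourth holds. Add a vertex in the infinite region adjacent to all of $Z$, contract $ab$, and replace the added vertex by a triangle on its three neighbours. Then contract every edge of this triangle with both ends in one class. We obtain a planar graph $H'$, in which $Z$ has become a clique $Z'$, each class has at most one vertex, and the ordinary vertices of $C$ still have degree at least five.

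By \ref{euler}, some vertex of $C$ is not ordinary. Hence all four classes have vertices in $H'$, and these form a clique $L$. By \ref{euler} again, every component of $H'\sm L$ meets $Z'$, and so there is exactly one component. It is adjacent to each vertex of $L\cap Z'$ because $Z'$ is a clique, and to each vertex of $L\cap C$ because $\cL$ is useful. Thus $H'$ has a $K_5$ minor, a contradiction. This proves \ref{rich}.~\bbox

Let us say $G$ is {\em nearly 4-connected} if it is connected, and there is no partition $(X,S,X')$ of $V(G)$ with $|S|\le 3$ and $|X|,|X'|\ge 2$, such that $X,X'$ are not adjacent.

\begin{thm}\label{useful}
Let $G$ be nearly 4-connected, with no $K_6$ minor, and let $\cL$ be a useful cluster in $G$. Then there is a candidate whose size is at most the number of ordinary vertices.
\end{thm}
\Proof
We may assume that $G/\cL$, with its four contracted vertices, is not a candidate. So in $G/\cL$, some nonempty set $X$ of ordinary vertices has at most three neighbours. There are four disjoint edges between the classes and ordinary vertices. One of them is disjoint from $N(X)$, and hence from $X$. Thus $N(X)$ separates two ordinary vertices.

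In $G$ itself, no set of at most three vertices separates two ordinary vertices, since they have degree at least five. Contract the edges of the classes one at a time, and let $G'$ be the last graph before this property first fails. Let $ab$ be the next edge to be contracted. Then $V(G')$ has a partition $(C_1,S,C_2)$, where $|S|=4$ and $a,b\in S$, such that $C_1,C_2$ are not adjacent and both contain ordinary vertices. By the choice of $G'$, both are pockets.

Since the classes are pairwise adjacent, we may assume that $C_1$ includes no class. By \ref{rich}, $C_2$ is rich, and so the torso of $C_1$ is a minor of $G$. Now we apply \ref{shrink} to $C_1$. This proves \ref{useful}.~\bbox

\section{Finding a candidate}

Next we construct the cluster. We grow a connected set for as long as the degrees allow, and the obstruction to further growth provides the other three classes.

\begin{thm}\label{grow}
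Let $G$ be nearly 4-connected, with no $K_6$ minor. Let $Z\subseteq V(G)$ be connected, and let $r\in N(Z)$. Suppose that $K=G\sm Z$ is triangle-free, and that in $K$, the vertex $r$ has degree at least three, the other vertices of $N(Z)$ have degree at least four, and all the remaining vertices have degree at least five. Then there is a candidate of size less than $|V(K)|$.
\end{thm}
\Proof
We may choose $Z,r$ satisfying these hypotheses with $Z$ maximal. Let $N=N(Z)$.
\step{1}{Let $r\in M\subseteq N$, where $K[M]$ is a tree or a cycle. Then either some vertex of $K\sm M$ has two neighbours in $M$, or at least two vertices of $N\sm M$ have neighbours in $M$.}
Suppose not. Since $K$ has minimum degree at least three, $M\ne V(K)$. Let $r'$ be the vertex of $N\sm M$ with a neighbour in $M$ if there is one, and any neighbour of $Z\cup M$ otherwise. Then $Z\cup M,r'$ contradict the maximality of $Z$. This proves (1).

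\medskip
Consider the pairs $(Y,w)$, where $Y\subseteq N$ is connected and contains $r$, and $w\in V(K)\sm Y$ has at least two neighbours in $Y$. If a connected subset of $N$ contains $r$ and includes a cycle, then it includes $Y\cup\{w\}$ for such a pair: take a shortest path from $r$ to the cycle, and let $w$ be a vertex of the cycle not in the path. From this and (1), applied to the component of $K[N]$ containing $r$, some pair exists. Choose one with $|Y|$ minimum, and subject to that with $w\notin N$ if possible.

Then $Y$ induces a tree. Let $v\ne r$ be a leaf of it. By minimality,
\begin{quote}
no vertex of $K$ outside $Y\sm\{v\}$ has two neighbours in $Y\sm \{v\}$. \hfill $(*)$
\end{quote}
So $w$ has exactly two neighbours in $Y$, namely $v$ and some $u$. Since this applies to every leaf other than $r$, all leaves belong to $\{r,u,v\}$. Thus $L=Y\cup\{w\}$ induces a cycle of length at least four, together with a path (possibly of length zero) from $r$ to the cycle.
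\step{2}{There exists $n\in N\sm L$.}
Suppose not. If $w\notin N$, then $M=Y\sm\{v\}$ contradicts (1). So $N=L$. By (1), $r$ has two neighbours in $N$, and so $L$ induces a cycle. By (1) again, some $w'\in V(K)\sm L$ has two neighbours in $L$. Delete from $L$ a vertex different from these two and from $r$, leaving $Y'$. Then $(Y',w')$ contradicts the choice of $(Y,w)$. This proves (2).

\medskip
We will partition $L$ into three classes that form a cluster with $Z$. Each will be a subset of $Y\sm \{v\}$ or of $\{v,w\}$. By $(*)$, and since $K$ is triangle-free, no ordinary vertex will have two neighbours in one of these three classes, and so ordinary vertices will have degree at least five after contraction. By \ref{useful}, it is enough to check Hall's condition for the ordinary neighbours of the classes.

Suppose first that $w\in N$, and take the classes $Z,Y\sm\{v\},\{v\},\{w\}$. The set $Y\sm\{v\}$ has at least three ordinary neighbours. Indeed, by $(*)$ its vertices have no ordinary neighbours in common; if $r$ is in the cycle then $r$ has at least one and another vertex has at least two; and otherwise $r$ has at least two and another vertex has at least one. The vertices $v,w$ each have at least two ordinary neighbours, and none in common; and $Z$ has the neighbour $n$. So Hall's condition holds.

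Now suppose that $w\notin N$. If $u$ is a leaf of $K[Y]$ different from $r$, let $t=u$. Otherwise $K[Y]$ is a path between $r$ and $v$, and we let $t$ be the neighbour of $v$ in this path. In both cases $B=Y\sm\{t,v\}$ is connected and contains $r$, and $\{Z,B,\{t\},\{v,w\}\}$ is a cluster. Its members have at least $1$, $|B|$, $2$ and $5$ ordinary neighbours respectively, and $B,\{t\}$ have none in common, by $(*)$. So Hall's condition holds, unless $B=\{r\}$ and $n$ is the only ordinary neighbour of $Z\cup\{r\}$.

In that case $N(Z\cup\{r\})\subseteq\{n,t,v,w\}$. Since $G$ is nearly 4-connected and $w$ has degree at least five, $w$ is one of these neighbours, and so $u=r$. Contract the members of the cluster
$$\{Z\cup\{n\},\{r,w\},\{t\},\{v\}\}.$$
Some vertices remain, since $w$ has degree at least five. None of them has a neighbour in $Z\cup\{r\}$, so every nonempty set of them has the same number of neighbours as in $G$, and this number is at least four. Thus we obtain a candidate. This proves \ref{grow}.~\bbox

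\section{Two full sets}

In this section and the next, $R=\{r_1,\ldots,r_4\}$ is a clique of a graph $G$, and its members are called {\em roots}. We write $D=G\sm R$, and $N_i$ for the set of neighbours of $r_i$ in $D$. For $I\subseteq\{1,2,3,4\}$, a subset of $V(D)$ is {\em $I$-full} if it is connected and meets $N_i$ for each $i\in I$; and {\em full} means $\{1,2,3,4\}$-full. If $D$ is connected and has two disjoint full sets, we can enlarge them until they are adjacent, and so $G$ has a $K_6$ minor. The next result needs no hypothesis about degrees or triangles.

\begin{thm}\label{full}
Suppose that $D$ is connected and $N_3\cap N_4\ne\emptyset$. For $h=1,2$ let $O_h$ be a cycle of $D[N_h]$, and suppose that every connected proper subset of $V(D)$ that meets $O_1\cup O_2$ has at least five neighbours in $G$. Then $G$ has a $K_6$ minor.
\end{thm}
\Proof
Suppose not; so no two full sets are disjoint.
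\step{1}{Let $I\subseteq\{1,2,3,4\}$ and $h\in I\cap\{1,2\}$, and let $S_0\subseteq V(D)$ be connected and disjoint from some $I$-full set. Then $V(D)$ can be partitioned into an $I$-full set $T$ and a connected set $S\supseteq S_0$, such that either $S$ meets $N_h$, or all the following hold:
\begin{itemize}
\item $|I|=4$;
\item $O_h$ is a triangle, with vertices $b_i\;(i\ne h)$, each with a neighbour in $S$;
\item $T$ can be partitioned into connected sets $T_i\;(i\ne h)$, with $b_i\in T_i$ and $N_i\cap T\subseteq T_i$.
\end{itemize}}
Choose a connected set $S\supseteq S_0$ and an $I$-full set $T$ disjoint from it, with $S$ maximal and then $T$ maximal. Since $D$ is connected, $S\cup T=V(D)$. We may assume that $N_h\subseteq T$. Call $v\in T$ {\em exposed} if it has a neighbour in $S$. By maximality, if $v$ is exposed then no component of $D[T\sm\{v\}]$ is $I$-full.

Suppose that some vertex of $O_h$ is not exposed, and let $X$ be the maximal connected set of unexposed vertices of $T$ containing it. Every neighbour $v$ of $X$ in $D$ is exposed, and so there exists $i\in I$ such that every path in $D[T]$ from $N_i$ to $X$ contains $v$. In particular $r_i\notin N(X)$. Different vertices $v$ give different values of $i$, since a shortest such path contains only one neighbour of $X$. Hence $|N(X)|\le 4$, a contradiction.

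So every vertex $v$ of $O_h$ is exposed, and there exists $i\in I$ such that every path in $D[T]$ from $N_i$ to $O_h\sm v$ contains $v$. In other words, every path in $D[T]$ from $N_i$ to $O_h$ meets $O_h$ first at $v$. Again different vertices give different values of $i$, and $i\ne h$. Thus $|I|=4$ and $O_h$ is a triangle; let $b_i$ be its vertex corresponding to $i$. We obtain the sets $T_i$ by adding each component of $D[T]\sm O_h$ to a vertex of $O_h$ adjacent to it. This proves (1).

\medskip
Let $c\in N_3\cap N_4$. The component of $D\sm c$ that includes $O_1\sm c$ has at least five neighbours, and so is full. By (1), with $I=\{2,3,4\}$, $h=2$ and $S_0=\{c\}$, we can partition $V(D)$ into two $\{2,3,4\}$-full sets. One of them is full. Apply (1) again, with $I=\{1,2,3,4\}$, $h=1$ and $S_0$ the other set. We obtain $T,S$, where $S$ is $\{2,3,4\}$-full and therefore disjoint from $N_1$. Let $T_2,T_3,T_4$ and $b_2,b_3,b_4$ be as in (1). Thus each $T_i$ meets $N_1$ and $N_i$, and $c\in S$.

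Choose $U\subseteq T_2$ maximal such that some full set is disjoint from $U\cup T_3\cup T_4$, and either $U$ is empty, or $U$ is connected and contains $b_2$. (This is possible since $S\cup T_2$ is full.) Apply (1) a third time, with $I=\{1,2,3,4\}$, $h=2$ and $S_0=U\cup T_3\cup T_4$, obtaining a full set $M$ and a connected set $S'\supseteq S_0$. Since $S'$ meets $N_1,N_3,N_4$, it is disjoint from $N_2$. So $M$ is partitioned into pairwise adjacent connected sets $M_1,M_3,M_4$, where each $M_i$ meets $N_2$ and $N_i$ and is adjacent to $S'$. Both $M_3$ and $M_4$ meet $S$, because $N_i\subseteq S\cup T_i$ for $i=3,4$.
\step{2}{$U\cup M_1$ is connected and contains $b_2$.}
Since $M$ meets $N_1\subseteq T$, it follows that $U\ne T_2$. Let $v=b_2$ if $U=\emptyset$, and otherwise let $v$ be a neighbour of $U$ in $T_2$. If $v\notin M_1$, then for some $j\in\{3,4\}$ the full set $S\cup M_1\cup M_j$ does not contain $v$, and we could add $v$ to $U$. So $v\in M_1$. This proves (2).

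\medskip
A {\em link} is a path of $D$ between two of the sets $U,T_3,T_4,M_1,M_3,M_4$, with no internal vertex in any of them. We denote the interior of a path $Q$ by $Q^*$.
\step{3}{There is no link between $T_3,M_4$ or between $T_4,M_3$; and for $i=3,4$ there is a link $Q_i$ between $T_i,M_i$.}
If $Q$ is a link between $T_3,M_4$, then by (2), $T_3\cup Q^*\cup M_4$ and $T_4\cup U\cup M_1\cup M_3$ are disjoint full sets. This and symmetry give the first assertion.

Suppose that there is no link between $T_4,M_4$, say. Since $M_4$ is adjacent to $S'$, there is a link $Q$ between $M_4$ and $U$. Since $S$ is connected, is adjacent to $T_4$ and meets $M$, there is a link $Q'$ between $T_4$ and one of $M_1,M_3$. The interiors of $Q,Q'$ are disjoint, since there is no link between $T_4,M_4$. But then
$$T_3\cup U\cup Q^*\cup M_4\quad\mbox{and}\quad T_4\cup (Q')^*\cup M_1\cup M_3$$
are disjoint full sets. This proves (3).

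\medskip
By the first assertion of (3), $Q_3,Q_4$ are disjoint. Let $P$ be a minimal path of $D[S]$ from $c$ to $M\cup Q_3^*\cup Q_4^*$. From the symmetry between 3 and 4, we may assume that it ends in $M_1\cup M_3\cup Q_3^*$. Then
$$P\cup Q_3^*\cup M_1\cup M_3\quad\mbox{and}\quad T_3\cup T_4\cup Q_4^*\cup M_4$$
are disjoint full sets, a contradiction. This proves \ref{full}.~\bbox

\section{Excluding candidates}

A candidate is {\em minimal} if it has minimum size, and subject to that has as few edges as possible. When an edge incident with a root is contracted, we regard the new vertex as that root. Our main use of minimality is the following.

\begin{thm}\label{minimal}
Let $(G,R)$ be a minimal candidate, and let $\cL$ be a set of classes, each containing at most one root. Let $G'$ be a partial contraction in which every nonempty set of non-roots has at least four neighbours. Let $C$ be a set of non-roots of $G'$ that has at most four neighbours and includes no class, and let $X$ be the set of ordinary vertices in $C$. If, in $G$, no vertex of $X$ has two neighbours in one class, then $X=\emptyset$ or $X=V(D)$.
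\end{thm}
\Proof
Suppose that $X\ne \emptyset$. Then $C$ and $V(G')\sm R$ are pockets, and the torso of the latter is $G'$. By \ref{follow}, the torso of $C$ has no $K_6$ minor. By \ref{shrink} there is a candidate of size at most $|X|$, and so $X=V(D)$. This proves \ref{minimal}.~\bbox

\begin{thm}\label{facts}
Let $(G,R)$ be a minimal candidate. Then:
\begin{itemize}
\item[{\rm (a)}] every nonempty proper subset of the set of non-roots has at least five neighbours, and this remains true after contracting one edge, or two disjoint edges, of $D$;
\item[{\rm (b)}] $D$ is connected, and every vertex of $D$ adjacent to a root has degree exactly five in $G$;
\item[{\rm (c)}] for $1\le i\le 4$, either $D[N_i]$ has a cycle, or some vertex of $D\sm N_i$ has two neighbours in one component of $D[N_i]$;
\item[{\rm (d)}] the roots can be numbered so that $N_3\cap N_4\ne\emptyset$ and $|N_1\cap N_2|\le 1$.
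\end{itemize}
\end{thm}
\Proof
For (a), let $G'$ be obtained by contracting $j\le 2$ disjoint edges of $D$, which we take as the classes. We use induction on $j$. From the inductive hypothesis (or the definition of a candidate, if $j=0$), every nonempty set of non-roots of $G'$ has at least four neighbours. Suppose that a proper subset $C$ of the non-roots has exactly four. All the contracted vertices belong to $N(C)$, since otherwise we could undo a contraction and contradict the inductive hypothesis. Since $D$ is triangle-free, $C$ contradicts \ref{minimal}.

By (a), $D$ is connected; and since $D$ has at least two vertices, each root has at least two neighbours in $D$. So after deleting an edge between $R$ and $D$, every nonempty subset of $V(D)$ still has at least four neighbours. Thus (b) follows from the minimality of the number of edges.

For (c), let $Y$ be a component of $D[N_i]$. If $Y\ne V(D)$, apply \ref{minimal} with $G'=G$, $C=V(D)$ and the single class $Y\cup\{r_i\}$. It shows that some vertex of $D\sm Y$ has two neighbours in $Y\cup\{r_i\}$; and this vertex is not in $N_i$, since $Y$ is a component. If $Y=V(D)$, then $D$ has a cycle, for otherwise it has two leaves, each adjacent to all four roots, and these are disjoint full sets.

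For (d), some vertex of $D$ is adjacent to two roots, since otherwise \ref{grow} with $Z=R$ gives a smaller candidate. So we may assume that $N_3\cap N_4\ne\emptyset$. If (d) fails, then $N_1\cap N_2$ and $N_3\cap N_4$ both have at least two members. Two disjoint paths of $D$ between these sets would be disjoint full sets. So by Menger's theorem, $D\sm v$ is disconnected for some $v$. But by (a), all its components are full, a contradiction. This proves \ref{facts}.~\bbox

\begin{thm}\label{none}
There is no candidate.
\end{thm}
\Proof
Suppose that $(G,R)$ is a minimal candidate, numbered as in \ref{facts}(d). From \ref{full} and \ref{facts}(a) we have:
\step{1}{We cannot arrange that $D[N_1]$ and $D[N_2]$ both have cycles, by contracting a set of at most two disjoint edges of $D$.}
For $i=1,2$, let $W_i$ be the set of vertices of $D\sm N_i$ with two neighbours in one component of $D[N_i]$. For each $w\in W_i$, there is a path of $D[N_i]$ that forms an induced cycle with $w$. This cycle has length at least four, and contracting either of its edges incident with $w$ turns it into a cycle of $D[N_i]$. Also, an induced cycle of $D$ remains a cycle when any one edge is contracted. So by (1) and \ref{facts}(c), $D[N_1]$ and $D[N_2]$ are forests, and $W_1,W_2$ are nonempty.
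\step{2}{$W_1=W_2=\{w\}$ for some vertex $w$.}
If not, there are distinct $w\in W_1$ and $w'\in W_2$. Let $P,P'$ be corresponding paths, and $O,O'$ the induced cycles. If $w$ is an end of $P'$ and $w'$ is an end of $P$, then contracting $ww'$ contradicts (1). So from the symmetry we may assume that $w$ is not an end of $P'$.

Since $|N_1\cap N_2|\le 1$, some end $v$ of $P'$ is not in $N_1$, and therefore not in $O$. Choose an end $u\ne w'$ of $P$, with $u\notin N_2$ if possible. The edges $wu,w'v$ are disjoint. We claim that not both $u,w$ belong to $O'$. If $u$ does, then $u\in N_1\cap N_2$, and so by the choice of $u$ the other end of $P$ is $w'$. Then $w$ is adjacent to $w'$ and is not an end of $P'$, and so $w\notin O'$, as claimed. Hence contracting $wu$ and $w'v$ shortens each of $O,O'$ by just one, contrary to (1). This proves (2).

\medskip
Let $P,Q$ be paths of $D[N_1],D[N_2]$ respectively, each forming an induced cycle with $w$. Let $Y_1,Y_2$ be the components of $D[N_1],D[N_2]$ that include them. These are trees, and $w$ is the only vertex of $D\sm Y_i$ with two neighbours in $Y_i$. Let $P$ have ends $u,u'$, and let $x,x'$ be their respective neighbours in $P$. Let $Q$ have ends $v,v'$, with neighbours $y,y'$ in $Q$. By (1), $w$ has no neighbour in $N_1\cap N_2$; so $u,u'\notin Y_2$ and $v,v'\notin Y_1$.
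\step{3}{We may assume that $v,x$ are nonadjacent, and $u,y$ are nonadjacent.}
Suppose first that one of the paths, say $P$, has only three vertices, and so $x=x'$. If $x$ is adjacent to both $v,v'$, then $x\in Y_2$, and $x$ is adjacent to $r_1,r_2,u,u',v,v'$, contrary to \ref{facts}(b). So we may assume that $x,v$ are nonadjacent. If $y$ is adjacent to both $u,u'$, then $y\in Y_1$, and so $y=x$, which is impossible since $y$ is adjacent to $v$. So we may assume that $y,u$ are nonadjacent, as required.

Now let both paths have at least four vertices, and suppose that the claim fails for all four choices of an end of $P$ and an end of $Q$. Each of $v,v'$ is adjacent to at most one of $x,x'$, and each of $u,u'$ to at most one of $y,y'$. So each end accounts for exactly one of the four failures. After exchanging $u,u'$ if necessary, it follows that
$$A_1=\{v,x\},\quad A_2=\{u',y\},\quad A_3=\{v',x'\},\quad A_4=\{u,y'\}$$
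are all edges. If $x\in Y_2$, then $x=y'$, since $u$ has only one neighbour in $Y_2$; but then $y'$ is adjacent to both $v,v'$, which is impossible in the tree $Y_2$. So $x\notin Y_2$, and similarly $x'\notin Y_2$ and $y,y'\notin Y_1$. Thus $A_1,\ldots,A_4$ are disjoint. Each meets $N_1$ and $N_2$, and each is adjacent to the next in cyclic order.

Let $P_0=P\sm\{u,x,x',u'\}$ and $Q_0=Q\sm\{v,y,y',v'\}$. If $P_0,Q_0$ are disjoint, then
$$\{\{r_1\},\{r_2\},A_1\cup P_0,A_2\cup Q_0,A_3,A_4\}$$
is a 6-cluster; and if not, then
$$\{\{r_1\},\{r_2\},A_1\cup A_2,A_3,A_4,P_0\cup Q_0\}$$
is a 6-cluster. This proves (3).

\medskip
Let $G'$ be obtained by contracting $\{u,w,v\}$ to a vertex $q$. Then $P\cup\{w\}$ and $Q\cup\{w\}$ become cycles in the neighbourhoods of $r_1$ and $r_2$ respectively. By \ref{full}, some connected proper subset $C$ of $V(G')\sm R$ meets one of these cycles and has at most four neighbours. By \ref{facts}(a), $q\in N(C)$. From the symmetry we may assume that $C$ meets $P\sm u$, and so $r_1\in N(C)$.

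Let $G''$ be obtained from $G$ by contracting $wv$ and $ur_1$. Then $C$ has at most four neighbours in $G''$ as well. Both $G'$ and $G''$ arise from $G/wv$ by contracting one edge; so by \ref{facts}(a), in both graphs every nonempty set of non-roots has at least four neighbours. We may therefore apply \ref{minimal} twice.

First apply it to $G'$, with the single class $\{u,w,v\}$. It shows that some $z\in C$ has two neighbours in this class, and they are $u,v$, since $D$ is triangle-free. Second, apply it to $G''$, with the classes $Y_1\cup\{r_1\}$ and $\{w,v\}$. No vertex of $C\sm Y_1$ has two neighbours in either class, and so $C\subseteq Y_1$.

Thus $C$ is a subtree of $Y_1$ that does not contain $u$, meets $P$, and contains the neighbour $z$ of $u$. Hence $z=x$. But $z$ is adjacent to $v$, contrary to (3). This proves \ref{none}.~\bbox

\section{The end}

It remains to remove the assumption of connectivity. We prove the following, which becomes \ref{main} when $R=\emptyset$.

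\begin{thm}\label{final}
Let $R$ be a clique of at most three vertices in a graph $G$, with $R\ne V(G)$. Suppose that every triangle has at least two vertices in $R$, and every vertex not in $R$ has degree at least five. Then $G$ has a $K_6$ minor.
\end{thm}
\Proof
Choose a counterexample in which $D=G\sm R$ has as few vertices as possible, and subject to that with $|R|$ minimum. By \ref{none}, it is enough to produce a candidate.
\step{1}{$G$ is $(|R|+1)$-connected, and no vertex of $D$ is adjacent to all of $R$. Consequently $|R|\ge 2$.}
Choose a nonempty $X\subseteq V(D)$ with $k=|N(X)|$ minimum; so $k\le |R|$. By Menger's theorem there is a $k$-fan from a vertex of $X$ to $R$. Hence the graph obtained from $G[X\cup N(X)]$ by making $N(X)$ a clique is a minor of $G$, and so is a counterexample. By minimality, $X=V(D)$ and $k=|R|$. Thus every nonempty proper subset of $V(D)$ has more than $|R|$ neighbours, and $G$ is $(|R|+1)$-connected. If $v\in V(D)$ is adjacent to all of $R$, then $(G,R\cup\{v\})$ is a smaller counterexample if $|R|\le 2$, and a candidate if $|R|=3$. This proves (1).
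\step{2}{$|R|=3$.}
Suppose that $|R|=2$. If $G$ is nearly 4-connected, then \ref{grow} with $Z=R$ gives a candidate. So there is a partition $(X,S,X')$ of $V(G)$ with $|S|=3$ and $|X|,|X'|\ge 2$, where $X,X'$ are not adjacent. We may assume that $X\subseteq V(D)$; and $X\ne V(D)$, since $X$ has three neighbours. A forest with two vertices of degree at least three has at least four leaves, and so $G[X'\cup S]$ has a cycle. There are three disjoint paths from this cycle to $S$, and we can choose them to avoid $X$. Hence the graph obtained from $G[X\cup S]$ by making $S$ a clique is a minor of $G$, and is a smaller counterexample. This proves (2).

\medskip
Let $R=\{p,q,s\}$. By (1), $G$ is 4-connected and $D$ has minimum degree at least three; so $D$ has at least six vertices.
\step{3}{Each vertex of $R$ has at most two neighbours in $D$.}
Suppose that $s$ has at least three. Let $C$ be the set of common neighbours of $p,q$ in $D$. None of them is adjacent to $s$, and no vertex of $D$ has a neighbour in $C$ and a neighbour in $\{p,q\}$. If no vertex of $D$ has two neighbours in $C$, we apply \ref{grow} with $Z=C\cup\{p,q\}$ and $r=s$.

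So let $w\in V(D)$ be adjacent to distinct $c,c'\in C$. We claim that the cluster
$$\{\{p\},\{q\},\{c'\},\{c,w\}\}$$
is useful. The ordinary vertices induce a triangle-free graph, and none is adjacent to both $c,w$; so all of them, including $s$, have degree at least five after contraction. Since $w$ is adjacent to neither of $p,q$, and $G$ is 4-connected, $\{p,q\}$ has a neighbour $n\notin\{c,c',s\}$, and $n$ is ordinary. We assign $n,s$ to $\{p\},\{q\}$ in a suitable order. The vertex $c'$ has an ordinary neighbour, which cannot be $n$ or $s$; and $\{c,w\}$ has at least five ordinary neighbours. So the cluster is useful, and \ref{useful} gives a candidate. This proves (3).

\medskip
Since $|N(R)|\ge 4$, (3) implies that at most two vertices of $D$ have two neighbours in $R$. If there is at most one, we apply \ref{grow} with $Z=R$, taking $r$ to be that vertex if it exists. So there are two, say $c,c'$, and $N(R)=\{c,c',x,y\}$, where $x,y$ each have one neighbour in $R$. The vertices $c,c'$ do not have the same neighbours in $R$, since otherwise they would form a cutset with the third vertex of $R$. So we may assume that the edges between $R$ and $D$ are $px,pc,qc,qc',sc',sy$.

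Now $c$ is nonadjacent to $x$ and to $c'$. If $c$ is also nonadjacent to $y$, we apply \ref{grow} with $Z=R\cup\{c\}$ and $r=c'$. Otherwise
$$\{\{p,x\},\{q,c'\},\{s,y\},\{c\}\}$$
is a cluster. The remaining vertices have no neighbours in $R$, so contracting its members does not change the number of neighbours of any set of them, and we obtain a candidate. This proves \ref{final}, and hence \ref{main}.~\bbox

\end{document}
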